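# Double lines and cylinders in Fano threefolds of genus 9 and 10

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kishimoto, Prokhorov and Zaidenberg proved that if a prime Fano threefold of genus 9 or 10 has a singular Hilbert scheme of lines, then its affine cones admit additive group actions. They also proved that such threefolds have codimension one in moduli. We give short proofs of both statements that use no Sarkisov link, no flop and no classification of singular surfaces.

## 1. Introduction

We work over $\mathbb C$. A *prime Fano threefold of genus $g$* is a smooth Fano threefold $X$ with $\operatorname{Pic}X=\mathbb Z\cdot(-K_X)$ and $(-K_X)^3=2g-2$. Let $\tau(X)$ be its Hilbert scheme of lines. A *cylinder* in a variety over a field $k$ is a nonempty open subset isomorphic over $k$ to $Z\times\mathbb A^1$ for some variety $Z$.

**Theorem.** *Let $g=9$ or $10$.*

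**(a)** *Let $X$ be a prime Fano threefold of genus $g$ such that $\tau(X)$ is not smooth. Then $X$ contains a cylinder, and the affine cone over $X$ in any projective embedding admits an effective $\mathbb G_a$-action.*

**(b)** *These threefolds form a nonempty irreducible closed subset of codimension one in the moduli space of prime Fano threefolds of genus $g$.*

### Previous work

Apart from irreducibility, this is [KPZ2, Theorem 0.1]. The proof of (a) given there has three stages.

1. Iskovskikh's Sarkisov link centred at a line identifies an open subset of $X$ with the complement of a cubic surface in $\mathbb P^3$, or of a quartic surface in a quadric. This requires threefold flops and Mori's classification of extremal contractions.
2. The local structure of the flop, due to Reid and Cutkosky, shows that this surface is non-normal when the line is a singular point of $\tau(X)$.
3. The classification of non-normal del Pezzo surfaces is used to find a cylinder in the complement.

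Their proof of (b) uses the inverse link, the same classification, and the generic reducedness of $\tau(X)$ proved in [Pr] and [GLN].

The strongest known result is due to Virin [Vi]: every prime Fano threefold of genus 9 or 10 contains a cylinder. He simplifies stage 3, but his treatment of singular $\tau(X)$ still relies on stages 1 and 2. We do not reprove his result for smooth $\tau(X)$.

### What is new

Our proof of (a) dispenses with all three stages. A singular point of $\tau(X)$ gives a double line $C\subset X$. The hyperplane sections vanishing twice along $C$ define a rational map to $\mathbb P^{g-8}$, and we examine only its generic fibre. Because $C$ is non-reduced, the boundary of this fibre has a double component.

- For $g=10$, the fibre is a conic and the boundary is a double point. The complement is $\mathbb A^1$.
- For $g=9$, the fibre maps birationally to a plane, and the boundary becomes a double line plus a line. The complement contains $\mathbb A^1\times\mathbb G_m$.

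The only result on Fano threefolds used for (a) is the following classical one [IP, §4.1].

> **(Q)** For a prime Fano threefold of genus $g\ge5$, the system $|-K_X|$ embeds $X$ in $\mathbb P^{g+1}$ as a scheme-theoretic intersection of quadrics.

The other tools are resolution of a linear system and basic surface theory.

Part (b) is an incidence count for double lines, which also gives irreducibility. Mukai's description of $X$ as a linear section is used only there, to parametrize the moduli space. The results of [Pr] and [GLN] are not needed.

Our map is a degenerate form of the double projection from a smooth conic studied by Takeuchi [Ta]. Looking for cylinders in a generic fibre is the method of Dubouloz and Kishimoto [DK]; see also [Sa]. The two lemmas of Section 2 are known, and we include their proofs.

## 2. Preliminaries

From now on $X\subset\mathbb P^{g+1}$ is a prime Fano threefold of genus $9$ or $10$, and $H=-K_X$. Since $\operatorname{Pic}X=\mathbb ZH$, every hyperplane section of $X$ is integral, and $X$ contains no plane.

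A *double line* is a conic $C=2L$ in a plane $\Pi$, where $L$ is a line. Let $L$ lie on a smooth variety $W\subset\mathbb P^n$. The normal bundle $\mathcal N_{L/W}$ is a subbundle of $\mathcal N_{L/\mathbb P^n}=\mathcal O(1)^{n-1}$, so its summands have degree at most $1$.

Planes $\Pi\supset L$ correspond to subbundles $\mathcal N_{L/\Pi}\cong\mathcal O(1)$ of $\mathcal N_{L/\mathbb P^n}$. The conic $2L\subset\Pi$ lies on $W$ exactly when $\Pi$ is tangent to $W$ along $L$. Thus *double lines on $W$ supported on $L$ correspond to subbundles $\mathcal O(1)\subset\mathcal N_{L/W}$.*

If $W$ is cut out by quadrics and contains no plane, then every double line $C\subset W$ satisfies
$$W\cap\Pi=C\quad\text{as schemes.}\tag{1}$$
Indeed, the quadrics restrict on $\Pi$ to scalar multiples of the equation of $C$, not all zero.

**Lemma 1** (cf. [KPS, §2.1]). *The scheme $\tau(X)$ is not smooth if and only if $X$ contains a double line. The support $L$ of a double line has $\mathcal N_{L/X}=\mathcal O(1)\oplus\mathcal O(-2)$.*

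*Proof.* For any line, $\mathcal N_{L/X}$ has degree $-1$. So it is $\mathcal O\oplus\mathcal O(-1)$ or $\mathcal O(1)\oplus\mathcal O(-2)$, and $L$ supports a double line exactly in the second case. In the first case $H^1(\mathcal N_{L/X})=0$, so $\tau(X)$ is smooth at $L$.

In the second case the tangent space has dimension $2$, so it suffices to show $\dim\tau(X)\le1$. Lines do not cover $X$, since their normal bundles are not globally generated. A two-dimensional family of lines would therefore sweep out a surface, and such a surface is a plane. ∎

**Lemma 2** (cf. [KPZ1]). *If $X$ contains a cylinder, then the affine cone over $X$ in any projective embedding admits an effective $\mathbb G_a$-action.*

*Proof.* Let $R$ be the coordinate ring of the cone, and let $U=Z\times\mathbb A^1$ be the cylinder. As $Z$ is smooth, $\operatorname{Pic}U=\operatorname{Pic}Z$. Shrink $Z$ so that it is affine and the hyperplane bundle of the embedding is trivial on $U$.

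Then $X\setminus U$ is a divisor. Since $\operatorname{Pic}X=\mathbb Z$, a large multiple of it is cut out by a homogeneous element $h\in R$. Hence
$$R_h\cong\mathcal O(Z)[s^{\pm1}][t].$$
The unit $h$ does not involve $t$, so $h^m\,\partial/\partial t$ is a nonzero locally nilpotent derivation of $R_h$. For large $m$ it preserves the finitely generated algebra $R$. Its exponential is a nontrivial, hence effective, $\mathbb G_a$-action. ∎

## 3. A lemma on surfaces

**Lemma 3.** *Let $S$ be a smooth, projective, geometrically connected surface over a field $k$ of characteristic zero. Let $T,\Delta,F$ be effective divisors, possibly zero, such that $D=2T+\Delta$ is nef and*
$$D^2=6,\qquad K_S+D\sim F,\qquad D\cdot\Delta=D\cdot F=0.$$
*Then $S\setminus\operatorname{Supp}D$ contains a cylinder over $k$.*

*Proof.* A cylindrical surface remains cylindrical after deleting finitely many closed points, since we may delete the fibres through them. It therefore suffices to find a cylinder in $S'\setminus\operatorname{Supp}\pi_*D$ for some birational $k$-morphism $\pi:S\to S'$ to a smooth surface. By the Hodge index theorem, $D^\perp$ is negative definite.

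*Step 1: reduction to $F=0$.* If $F\ne0$, then $K_S\cdot F=F^2<0$. So some geometric component $\Gamma$ of $F$ has $K_S\cdot\Gamma<0$. It lies in $D^\perp$, so it is a $(-1)$-curve. Distinct Galois conjugates $\Gamma,\Gamma'$ are disjoint, because $(\Gamma+\Gamma')^2<0$.

Contract the Galois orbit of $\Gamma$ by a $k$-morphism $\pi$. Then $D=\pi^*\pi_*D$, so the push-forwards of $T,\Delta,F$ satisfy the same hypotheses. After finitely many such steps, $F=0$.

Now $-K_S\sim D$ is nef and big. Kawamata–Viehweg vanishing shows that nef divisors, including $0$, have no higher cohomology. Hence $\chi(\mathcal O_S)=1$ and $b_1=0$, and Noether's formula gives $b_2=4$.

*Step 2: $h^0(T)\ge3$.* Absorbing the even part of $\Delta$ into $2T$, we may assume that $\Delta$ is reduced. Its geometric components lie in $D^\perp$, so they are $(-2)$-curves. Distinct irreducible curves in a negative definite subspace are linearly independent, so there are at most three of them. Therefore $\Delta^2\ge-6$, and
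$$D\cdot T=3,\qquad 4T^2=(D-\Delta)^2=6+\Delta^2\ge0.$$
Also $h^2(T)=0$, because $D\cdot(K_S-T)<0$. Riemann–Roch gives $h^0(T)\ge1+\frac12(T^2+3)>2$.

*Step 3: a morphism to the plane.* Let $P\le T$ be obtained by subtracting the fixed part of $|T|$. Then $P$ is nef and $D\cdot P\le3$. The Hodge index theorem gives $6P^2\le9$, so $P^2\le1$. Hence
$$3\le h^0(P)=1+\tfrac12(P^2+D\cdot P)\le3 .$$
So $h^0(P)=3$, $P^2=1$ and $D\cdot P=3$.

Since $P^2=1$, the class of $P$ is not divisible, so $|P|$ is not composed with a pencil. It thus defines a dominant map $\pi$ to $\mathbb P^2_k$. The equality $P^2=1$ then forces $\pi$ to be a birational morphism.

The divisor $\pi_*P$ is a line $\ell$. The effective divisor $\pi_*(D-2P)$ has degree $(D-2P)\cdot P=1$, so it is a line $\ell'$. Both lines are defined over $k$, and $\pi_*D=2\ell+\ell'$. The complement of $\ell\cup\ell'$ is $\mathbb A^1\times\mathbb G_m$ or $\mathbb A^2$. ∎

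## 4. Proof of (a)

By Lemma 1, $X$ contains a double line $C=2L\subset\Pi$. By Lemma 2, it suffices to find a cylinder in $X$.

### 4.1. Hyperplane sections vanishing twice along $C$

By (1), the sheaf $\mathcal I_C(1)$ on $X$ is generated by the $g-1$ independent linear forms vanishing on $\Pi$. So the rank two bundle $\mathcal E=(\mathcal I_C/\mathcal I_C^2)(1)$ on $C$ is globally generated, and a general section vanishes nowhere.

Since $\omega_C=\mathcal O_C(-1)=\omega_X|_C$, adjunction gives $\det\mathcal E=\mathcal O_C(2)$. We obtain an exact sequence
$$0\to\mathcal O_C\to\mathcal E\to\mathcal O_C(2)\to0.$$
Thus $h^0(\mathcal E)\le1+5$, and
$$h^0(X,\mathcal I_C^2(1))\ge g-7.\tag{2}$$

### 4.2. Two blow-ups

Blow up $L$, with exceptional divisor $A_1$. The subbundle $\mathcal O(1)\subset\mathcal N_{L/X}$ defines a section $\sigma$ of $A_1\to L$, with $H\cdot\sigma=A_1\cdot\sigma=1$. Blow up $\sigma$, with exceptional divisor $A_2$, and call the resulting smooth threefold $Y$. *Throughout, a divisor and its total pull-backs are denoted by the same letter.*

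The prime exceptional divisors of $Y\to X$ are $E_1=A_1-A_2$ and $E_2=A_2$. Put
$$E=A_1+A_2=E_1+2E_2,\qquad N=H-E=-K_Y,\qquad M=H-2E.$$

Locally $\mathcal I_L=(u,v)$ and $\mathcal I_C=(u^2,v)$. In the chart $v=uw$ of the first blow-up, $\mathcal I_C$ becomes $u\cdot(u,w)$, and $(u,w)$ is the ideal of $\sigma$. In the other chart it becomes $(v)$. Hence $\mathcal I_C\mathcal O_Y=\mathcal O_Y(-E)$. It follows that $|N|$ is base point free. By (2), we can also choose a linear system $\Lambda\subset|M|$ of projective dimension $g-8$.

The normal bundles of $L$ and $\sigma$ have degrees $-1$ and $(H-A_1)\cdot\sigma-2=-2$. The usual blow-up formulas give
$$H^3=2g-2,\qquad HA_1^2=HA_2^2=A_1A_2^2=-1,\qquad A_1^3=1,\qquad A_2^3=2,$$
and the other cubic monomials in $H,A_1,A_2$ vanish. For the pairing $\langle x,y\rangle=N\cdot x\cdot y$ we get
$$\langle H,H\rangle=2g-2,\qquad\langle H,A_i\rangle=\langle A_1,A_2\rangle=1,\qquad\langle A_i,A_i\rangle=-2.$$
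Consequently
$$\langle M,M\rangle=2g-18,\quad\langle M,N\rangle=2g-12,\quad\langle M,E_1\rangle=0,\quad\langle M,E_2\rangle=3.\tag{3}$$

*The system $\Lambda$ has no fixed component.* Hyperplane sections of $X$ are integral, so the fixed part has the form $\Phi=aE_1+bE_2$ with integers $a,b\ge0$. Since $N$ is nef and $M-\Phi$ is mobile,
$$0\le\langle M-\Phi,M-\Phi\rangle=(2g-18)-6b-(6a^2-6ab+2b^2).$$
The last quadratic form is positive definite, and $2g-18\le2$. So $b=0$, and then $a=0$.

### 4.3. The fibration

Resolve $\Lambda$ by a sequence $\rho:\widetilde Y\to Y$ of blow-ups with smooth centres over its base locus. This gives a morphism
$$f:\widetilde Y\to\mathbb P^{g-8}.$$
Let $G$ be the class of $f^*\mathcal O(1)$. Write
$$M\sim G+B,\qquad K_{\widetilde Y}\sim-N+F,$$
where $B$ is the fixed part of $\rho^*\Lambda$ and $F$ is the relative canonical divisor. The threefold $Y$ is smooth and $\Lambda$ has no fixed component. So $B$ and $F$ are effective and have the same support, namely the union of the $\rho$-exceptional divisors.

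Define the boundary
$$D=E_1+2E_2+B\sim N-G.$$
Then $\widetilde Y\setminus\operatorname{Supp}D$ is isomorphic to an open subset of $X$.

The product of $B$ with any two classes pulled back from $Y$ is zero. So (3) gives
$$N\cdot G^2+N\cdot G\cdot B=N\cdot G\cdot M=2g-18.\tag{4}$$
Both terms on the left are nonnegative, because $N$ and $G$ are nef.

The preimage under $f$ of a general hyperplane is the strict transform of a hyperplane section of $X$, so it is irreducible. Hence $f$ is surjective: otherwise its image would be a plane curve of degree at least two, and this preimage would be reducible.

Let $S$ be the generic fibre of $f$. It is smooth and projective over $k=\mathbb C(\mathbb P^{g-8})$. *It suffices to find a cylinder over $k$ in $S\setminus\operatorname{Supp}D$.* Indeed, after clearing denominators, such a cylinder extends over an open subset of $\mathbb P^{g-8}$. This gives a cylinder in $\widetilde Y\setminus\operatorname{Supp}D\subset X$.

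### 4.4. Genus 9

Here $S$ is a geometrically connected surface. The divisor $D|_S\sim N|_S$ is nef, and $K_S+D|_S\sim F|_S$. By (3) and (4),
$$(D|_S)^2=\langle M,N\rangle=6,\qquad D|_S\cdot E_1|_S=\langle M,E_1\rangle=0,\qquad D|_S\cdot B|_S=0.$$
Since $F$ and $B$ have the same support, also $D|_S\cdot F|_S=0$. Lemma 3, with $T=E_2|_S$ and $\Delta=(E_1+B)|_S$, gives the cylinder.

### 4.5. Genus 10

Let $Z$ be a component of a general closed fibre of $f$. It is a smooth curve not contained in $\operatorname{Supp}D$, and $G\cdot Z=0$. By (4), $N\cdot Z\le2$. Since $H=2N-M$,
$$0<H\cdot Z=2N\cdot Z-B\cdot Z.$$

*The curve $Z$ is rational.* If $B\cdot Z=0$, then $F\cdot Z=0$, so $\deg K_Z=-N\cdot Z<0$. If $B\cdot Z>0$, then $Z$ is birational to a curve of degree at most $3$ on $X$. This curve is not a plane cubic, since by (Q) its plane would then lie on $X$. So it is rational.

Adjunction now reads $2=N\cdot Z-F\cdot Z$. Therefore
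$$N\cdot Z=2,\qquad F\cdot Z=B\cdot Z=0.$$
This holds for every component of the fibre, so by (4) the fibre is $Z$ itself.

The class $M$ has degree zero on the rulings of $E_1\to L$, since $H,A_1,A_2$ have degrees $0,-1,1$ on them. As $E_1$ is not a fixed component, $\Lambda$ contracts its general ruling. So the strict transform of $E_1$ does not dominate $\mathbb P^2$, and it misses $Z$. The $\rho$-exceptional divisors also miss $Z$. Hence $E_1\cdot Z=0$ and
$$2=N\cdot Z=D\cdot Z=2E_2\cdot Z.$$

Thus $S$ is a smooth curve of genus zero, and $D|_S$ is twice a $k$-rational point. So $S\setminus\operatorname{Supp}D\cong\mathbb A^1_k$. This proves (a). ∎

## 5. Proof of (b)

Put $c=12-g$. Let $\Sigma\subset\mathbb P(V)=\mathbb P^{13}$ be the Lagrangian Grassmannian $LG(3,6)$ if $g=9$, and the adjoint variety of $G_2$ if $g=10$. We use the following standard facts.

- $\Sigma$ is homogeneous of dimension $c+3$, is cut out by quadrics, and has $\omega_\Sigma=\mathcal O(-c-1)$. Also $H^1(\Sigma,T_\Sigma)=0$ [Bo].
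- The lines through a point of $\Sigma$ form, in the projectivized tangent space, a Veronese surface for $g=9$ and a twisted cubic for $g=10$ [LM]. In particular, $\Sigma$ contains no plane, and its variety of lines is irreducible.
- The anticanonically embedded prime Fano threefolds of genus $g$ are exactly the transverse intersections of $\Sigma$ with $c$ hyperplanes ([Mu]; [BKM, Theorem 1.1]).

For $s=(s_1,\dots,s_c)\in(V^*)^c$, put $X_s=\Sigma\cap\{s=0\}$. Let $\mathcal U\subset(V^*)^c$ be the open set where this intersection is transverse. Let $\mathcal U'\subset\mathcal U$ be the set where $\tau(X_s)$ is not smooth. We first show that $\mathcal U'$ is an irreducible divisor.

### 5.1. The incidence variety

For a line $L\subset\Sigma$, the bundle $\mathcal N_{L/\Sigma}$ is globally generated, of rank $c+2$ and degree $c-1$. Its summands have degree at most $1$, so
$$\mathcal N_{L/\Sigma}=\mathcal O(1)^{c-1}\oplus\mathcal O^3.$$
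The variety of lines on $\Sigma$ is therefore smooth of dimension $2c+1$. By Section 2, the double lines on $\Sigma$ form a $\mathbb P^{c-2}$-bundle $\mathcal P$ over it. So $\mathcal P$ is smooth, projective and irreducible, of dimension $3c-1$.

For $C\in\mathcal P$, write $L$ for its support and $\Pi=\mathbb P(\widehat\Pi)$ for its plane. The variety
$$J=\{(C,s)\in\mathcal P\times(V^*)^c:\ s|_\Pi=0\}$$
is a vector bundle of rank $11c$ over $\mathcal P$. So it is irreducible of dimension $14c-1=\dim\mathcal U-1$.

The projection $p:J\to(V^*)^c$ is proper, and $\mathcal U'=p(J)\cap\mathcal U$ by Lemma 1. It is therefore enough to find one point $(C,s)\in J$ that has $s\in\mathcal U$ and is isolated in its fibre of $p$.

By (1), the morphism $\gamma:\mathcal P\to\operatorname{Gr}(3,V)$, $C\mapsto\widehat\Pi$, is injective. By generic smoothness, we may fix $C$ at which $d\gamma$ is injective. Take a general $s$ vanishing on $\Pi$.

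### 5.2. The intersection $X_s$ is transverse

By (1), the linear forms vanishing on $\Pi$ cut out $C$ on $\Sigma$. So Bertini's theorem gives transversality away from $L$.

At a point $x\in L$, the differentials of these forms span the annihilator of the two-dimensional space $T_xC$ in $T_x^*\Sigma$. This annihilator has dimension $c+1$, and linear dependence of $c$ vectors in it is a condition of codimension two. Since $\dim L=1$, a general $s$ has independent differentials at every point of $L$. Thus $s\in\mathcal U$.

### 5.3. The point $(C,s)$ is isolated in its fibre

Let $\Theta\subset T_C\mathcal P$ be the preimage of $H^0(\mathcal N_{L/\Pi})$ under the surjection $T_C\mathcal P\to H^0(\mathcal N_{L/\Sigma})$. It does not depend on $s$, and $\dim\Theta=2+(c-2)=c$.

Let $\xi\in T_C\mathcal P$ be tangent to the fibre $p^{-1}(s)$. Then $\xi$ is a first-order deformation of the flag $L\subset\Pi$ in which the line stays on $\Sigma$ and the plane stays in $\{s=0\}$. This has two consequences.

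1. The line stays on $X_s$. By Lemma 1, $H^0(\mathcal N_{L/X_s})=H^0(\mathcal N_{L/\Pi})$. So $\xi\in\Theta$.
2. Each $s_i\in(V/\widehat\Pi)^*$ vanishes on the image of $d\gamma(\xi):\widehat\Pi\to V/\widehat\Pi$.

For a fixed $\xi\ne0$ we have $d\gamma(\xi)\ne0$, so the second statement imposes at least $c$ independent linear conditions on $s$. But $\dim\mathbb P(\Theta)=c-1$. Hence a general $s$ satisfies these conditions for no nonzero $\xi\in\Theta$, and the fibre has zero tangent space at $(C,s)$.

Thus $\mathcal U'$ is a nonempty irreducible closed subset of codimension one in $\mathcal U$.

### 5.4. Passage to moduli

For $X=X_s$ with $s\in\mathcal U$, the Kodaira–Spencer map is the composition
$$(V^*)^c\twoheadrightarrow H^0(\mathcal O_X(1))^c=H^0(\mathcal N_{X/\Sigma})\to H^1(T_X).$$
It is surjective if $H^1(T_\Sigma|_X)=0$. By the Koszul resolution, it suffices to have $H^{i+1}(\Sigma,T_\Sigma(-i))=0$ for $0\le i\le c$. The case $i=0$ was recalled above. For $1\le i\le c$ it is Kodaira–Nakano vanishing, since $T_\Sigma(-i)=\Omega_\Sigma^{c+2}(c+1-i)$.

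So the surjective morphism from $\mathcal U$ to the moduli stack is smooth. The locus where $\tau(X)$ is not smooth has preimage $\mathcal U'$. It is therefore nonempty, closed, irreducible and of codimension one. The groups $\operatorname{Aut}X$ are finite [KPS, Theorem 1.1.2], so the codimension is the same in the coarse moduli space. This proves (b). ∎
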